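# Threshold for mode competition in superradiant scattering of matter waves with light propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Competition between a lattice-seeded Bragg mode and an end-fire mode in a condensate of $N$ atoms is analyzed with a many-body master equation that includes light propagation, recoil and all momentum orders. For large $N$, the Bragg mode saturates first when the seeded fraction exceeds $N^{-s_c}$, with $s_c$ obtained in closed form. As the pump intensity rises from zero to infinity, $s_c$ moves monotonically from $g^{1/2}$ to $(gr)^{1/3}$, where $g$ and $r$ are the ratios of gains and of recoil frequencies. When only first orders are kept, depletion is proved to suppress the end-fire burst by a power of $N$ above the threshold $N^{-\sqrt g}$, and the winner-takes-all rule of uniform models fails.

---

An elongated condensate under off-resonant pumping scatters light collectively along its axis [1], and the same process amplifies a matter wave prepared in advance [2]. Vogt *et al.* [3] set the two effects against each other. A shallow optical lattice seeded scattering into a Bragg mode (SRB), which suppressed end-fire scattering (SR0) despite its lower gain. The threshold depth barely changed with pump intensity, contrary to their model. They suggested that higher orders and a quantum theory with propagation might be needed.

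The analytical theory of competing modes assumes spatially uniform modes [4]. In that setting, Mok *et al.* [5] proved that the strongest channel takes all but a vanishing fraction of the atoms, and Holzinger *et al.* [6] solved the dynamics at finite $N$. With propagation, Zobay and Nikolopoulos [7] found semiclassically that the logarithm of a single mode's population grows as $t^{1/2}$ for weak pulses and as $t^{2/3}$ for strong ones. Buchmann *et al.* [8] solved the quantum problem for an undepleted condensate. There are also semiclassical simulations of oblique pumping [9] and recent quantum treatments of one propagating channel [10]. These works do not determine the threshold between two propagating modes.

This article derives that threshold from a nonlinear many-body master equation. Linearization and mean-field theory are used only with error bounds. The proofs adapt the counting of excited particles from mean-field theory [11] and the continuation arguments used for classical instabilities [12].

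***Description of the model.***—Let $E$ label the end-fire mode that runs against the pump, and $B$ the Bragg mode. Scattering into mode $\alpha$ transfers momentum $\hbar\vec q_\alpha$, with recoil frequency $\omega_\alpha$. Collisions, losses and atomic displacement during the pulse are neglected. Each atom then has a fixed place in the cloud and momentum states $|n_E,n_B\rangle$, with $|0\rangle$ the state at rest. Two models are considered.

- In the *full model* ($\beta=1$), $n_E,n_B\in\mathbb Z$ and the kick $U_\alpha$ raises $n_\alpha$ by one.
- In the *first-order model* ($\beta=0$), only $|0\rangle,|E\rangle,|B\rangle$ are kept and $U_\alpha=|\alpha\rangle\langle0|$, as in Refs. [5,6].

Let $P_\alpha$ project on $n_\alpha\ne0$. The population of mode $\alpha$ is $N_\alpha=\sum_jP_{\alpha j}$.

Light crosses the atoms along rays. The end-fire mode, whose Fresnel number is near one, has a single ray through all $N$ atoms. This ray is cut into $M$ equal consecutive slices, each crossed by its own Bragg ray. On a ray of $n$ atoms, numbered in the direction of the light, put $x_j=j/n$ and $\gamma=\Gamma_\alpha/n$. Observables evolve under the cascaded generator [13]

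$$
\mathcal LX=i[H,X]+\sum_{\rm rays}\gamma\sum_j\Big([U_j^\dagger,X]F_j+F_j^\dagger[X,U_j]\Big),\qquad F_j=\tfrac12U_j+\sum_{k<j}U_k, \tag{1}
$$

where $\hbar H$ is the kinetic energy. This is a Lindblad generator with one jump operator $\sqrt\gamma J$ per ray, $J=\sum_jU_j$. In the notation of Ref. [3], $\Gamma_\alpha=NG_\alpha$, which is proportional to the pump intensity $I$.

Every atom starts in the lowest lattice state. This has amplitude $\sqrt\epsilon$ on $|0,\pm1\rangle$ and weight $O(\epsilon^2)$ on higher orders, with $\epsilon\simeq(V_0/16E_r)^2$ at depth $V_0$. In the first-order model it is $\sqrt{1-\epsilon}\,|0\rangle+\sqrt\epsilon\,|B\rangle$. Write

$$
\Lambda=\ln N,\qquad \epsilon=N^{-s}\quad(0<s<1),\qquad g=\Gamma_B/\Gamma_E,\qquad r=\omega_B/\omega_E. \tag{2}
$$

The limit $N\to\infty$ is taken at fixed $s$, $t$, $\omega_\alpha/\Lambda$ and $\Gamma_\alpha/\Lambda^2$, which keeps both gain and recoil relevant at saturation. All estimates are locally uniform in these parameters. The cloud is slender: $\Lambda\ll M\le\Lambda^{O(1)}$.

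***Threshold between SRB and SR0.***—For each mode define

$$
\kappa(p)=\frac{\Gamma}{p-i\omega}-\frac{\beta\,\Gamma}{p+i\omega},\qquad
\mu(\lambda)=2\max_{y\in\mathbb R}\operatorname{Re}\kappa(\lambda+iy),\qquad
\Phi(t)=\min_{\lambda>0}\,[2\lambda t+\mu(\lambda)]. \tag{3}
$$

The saturation times are defined by $\Phi_E(t_E)=\Lambda$ and $\Phi_B(t_B)=s\Lambda$.

**Theorem 1.** *In both models, for $0<t<\min(t_E,t_B)$ and with probability tending to one,*

$$
N_E=N^{o(1)}e^{\Phi_E(t)},\qquad N_B=N^{o(1)}\,\epsilon N\,e^{\Phi_B(t)}. \tag{4}
$$

Thus SRB reaches $N^{1-o(1)}$ atoms first if $s<s_c=\Phi_B(t_E)/\Lambda$, and SR0 does so if $s>s_c$. In the first-order model, $\Phi=4\sqrt{\Gamma t}$ and $s_c=\sqrt g$. In the full model,

$$
s_c=\frac gr\,\frac{h_2(u_B)}{h_2(u_E)},\qquad h_2(u_E)=\frac{\Lambda\omega_E}{\Gamma_E},\qquad h_1(u_B)=\frac{r^2}{g}\,h_1(u_E), \tag{5}
$$

where

$$
h_1(u)=\frac{4u^{3/2}}{(1+u)^2(1-u)},\qquad h_2(u)=\frac{2u(3+u)^{3/2}}{(1+u)^2\sqrt{1-u}}
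$$

both increase from $0$ to $\infty$ on $0<u<1$.

The first-order model can also be followed past saturation. Suppose $s<\sqrt g$, so that $t_B=s^2t_E/g<t_E$. Put $\nu(t)=1$ for $t\le t_B$, and define it afterwards by

$$
\mathsf E(\nu)-(1-\nu)\mathsf K(\nu)=\sqrt{t_B/t}, \tag{6}
$$

where $\mathsf K,\mathsf E$ are the complete elliptic integrals with parameter $\nu$. Let $t_1$ be the unique root in $(t_B,t_E)$ of

$$
s\sqrt{2t/t_B-1}=\min\big\{1,\ s+2-2\sqrt{t/t_E}\big\}. \tag{7}
$$

**Theorem 2.** *In the first-order model with $s<\sqrt g$, each of the following holds with probability tending to one.*

*(a) For $t<t_1$, $N_B/N=1-\nu(t)+o(1)$.*

*(b) At any later time, including $t=\infty$, $N_B/N\ge1-\nu(t_1)-o(1)$.*

*(c) At any fixed time,*

$$
N_E\le N^{\zeta(t)+o(1)},\qquad \zeta(t)^2=\frac1{t_E}\int_0^t\nu\big(\min(t',t_1)\big)\,dt'. \tag{8}
$$

Since $\zeta(t_E)<1$, SR0 is suppressed by a power of $N$ at the time when it would otherwise saturate. For $s\ge\sqrt g$, Theorem 1 gives $N_E(t_E)=N^{1-o(1)}$, because populations never decrease in this model. The suppression threshold is therefore sharp. As $s\to0$, Eqs. (6) and (7) give $\nu(t_1)=O(s)$, so SRB permanently takes nearly all the atoms.

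**Corollary.** *In the first-order model, for every $g>0$ and $0<s<1$, SRB ends with at least a fixed positive fraction of the atoms, with probability tending to one.*

Indeed, observables of the first $x_0M$ slices evolve autonomously under Eq. (1). These slices form a system of the same kind with gain ratio $g/x_0$, and Theorem 2(b) applies to it when $x_0<\min(1,g/s^2)$.

For comparison, the uniform rate equations [4,5] give $N_B\simeq\epsilon N(1+N_E)^g$. Their threshold exponent is $g$, and for $s>g$ the Bragg fraction vanishes as $N^{g-s}$. Propagation changes both conclusions.

***Estimates for collective operators.***—Write $x\lesssim y$ for $x\le\Lambda^{O(1)}y$, with constants that may depend on the order of a moment. An event is *overwhelming* if it fails with probability smaller than every power of $1/N$, uniformly in the times considered. Put $\|X\|_m=\langle X^m\rangle^{1/m}$, and purify mixed states.

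A *counter* is an operator $W=1+\sum_jw_jP_j$ with one-atom projectors $P_j$ and weights $0<w_j\le1$. Projectors used together below always commute. A one-atom operator $A_j$ is *$P$-active* if $P_j^\perp A_jP_j^\perp=0$, and $|A_j|$ denotes the sum of the norms of its other three blocks. Every commutator with $P_j$ is active.

For active operators and a unit vector $\psi$,

$$
\Big\|\sum_jA_j\psi\Big\|\le\sum_j|A_j|\,\|P_j\psi\|+\Big(\sum_j|A_j|^2\Big)^{1/2}. \tag{9}
$$

The triangle inequality handles the terms $A_jP_j$. For the rest, $R=\sum_jP_jA_jP_j^\perp$, use $[R^\dagger,R]\le\sum_j|A_j|^2$ and apply the triangle inequality to $R^\dagger\psi$.

Let $D,D'$ denote positive multiples of products of real powers of counters. Write $T=\mathcal O(D)$ if $\|D'TD'^{-1}D^{-1}\|\lesssim1$ for every fixed choice of powers in $D'$. This notation respects products and adjoints, and it implies $|\langle T\rangle|\lesssim\langle D\rangle$. Bounded one-atom operators are $\mathcal O(1)$, and Cauchy–Schwarz gives

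$$
\sum_jA_j=\mathcal O\Big(\big[\textstyle\sum_j|A_j|^2/w_j\big]^{1/2}\,W^{1/2}\Big)\quad\text{for active }A_j, \tag{10}
$$

$$
\sum_j\sqrt{w_jw_j'}\,P_jT_jP_j'=\mathcal O\big(D\sqrt{WW'}\big)\quad\text{if }T_j=\mathcal O(D)\text{ uniformly}. \tag{11}
$$

To check the conjugation by $D'$ in Eq. (10), decompose into joint eigenspaces of the projectors and replace all blocks by their norms. The result is again a sum of active operators, to which Eq. (9) applies. Conjugation changes its nonnegative entries by bounded factors, since one atom changes a counter by at most a factor of two.

From now on, $W$ belongs to one ray and has $w_j=e^{-\mu x_j}$, with $\mu$ of order $\Lambda$. Put $\bar P=1-|0\rangle\langle0|$, $\bar W=1+\sum_j\bar P_j$ and $\|f\|^2=\sum_j|f_j|^2/w_j$. For bounded one-atom operators,

$$
\sum_{k<j}w_jA_jA_k'=\mathcal O(nW), \tag{12}
$$

$$
\sum_{k<j}f_jA_jA_k'=\mathcal O\big(\|f\|\sqrt{NW\bar W}\big). \tag{13}
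$$

In Eq. (12) both factors are $P$-active. Equation (13) holds on any ray if $A$ is $P$-active and $A'$ is $\bar P$-active. On the ray of $W$ it also holds with these roles exchanged.

To prove both, bisect the ray repeatedly. This splits $\{k<j\}$ into $O(\Lambda)$ families of rectangles, whose sides are disjoint within each family. On a rectangle, the double sum is a product of two sums of type (10). Add these by Cauchy–Schwarz, using $w_j\le w_k$ whenever the upstream factor carries $W$.

Moments obey the product rule

$$
\mathcal LX^m=\sum_{a+b=m-1}X^a(\mathcal LX)X^b+\sum_{\rm rays}\gamma\sum_{a+b+c=m-2}X^a[J^\dagger,X]X^b[X,J]X^c. \tag{14}
$$

Suppose $\mathcal LW=\mathcal K+\mathcal O(1)$, where $\mathcal K=\gamma\sum_{k<j}w_jA_jA_k'+{\rm h.c.}$ has active factors with $|A_j||A_k'|\le c$. With $\rho_j=\|P_j\psi\|$, Eq. (9) gives

$$
\langle\mathcal K\rangle\le2c\gamma\sum_jw_j\rho_j\Big(\sum_{k<j}\rho_k+\sqrt n\Big)\le\frac{4c\Gamma}{\mu}\langle W\rangle+2c\Gamma\langle W\rangle^{1/2}. \tag{15}
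$$

The last step uses $2w_j\rho_j\rho_k\le e^{-\mu|x_j-x_k|/2}(w_j\rho_j^2+w_k\rho_k^2)$ and $\sum_{j\ne k}e^{-\mu|x_j-x_k|/2}\le4n/\mu$.

Take $X=W$ and $m$ odd in Eq. (14). The second sum is $\mathcal O(W^{m-1})$ by Eq. (10). Since $[W,\mathcal K]=\mathcal O(W)$ by Eq. (12), the first sum is $mW^{(m-1)/2}\mathcal KW^{(m-1)/2}+\mathcal O(W^{m-1})$. Hence $v=\|W\|_m^{1/2}$ satisfies

$$
\dot v\le(2c\Gamma/\mu)\,v+\Lambda^{O(1)}. \tag{16}
$$

For $P=P_\alpha$ this holds at all times, because $H$ and the kicks of the other mode commute with $P_\alpha$. One may take $c=6$ in the full model and $c=1$ in the first-order model.

***Growth up to saturation.***—First evaluate Eq. (3). For $\beta=0$, $\mu=2\Gamma/\lambda$, attained at a unique nondegenerate maximum. For $\beta=1$ and $p=\omega(p_1+ip_2)$,

$$
\operatorname{Re}\kappa=\frac\Gamma\omega\,\frac{4p_1p_2}{(p_1^2+p_2^2+1)^2-4p_2^2}.
$$

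The maximum over $p_2$ lies at the unique positive root of $3p_2^4+2p_2^2(p_1^2-1)=(p_1^2+1)^2$, which is simple. In terms of $u=\omega^2/|p|^2$,

$$
p_1=\sqrt{\frac{(1-u)(3+u)}{4u}},\qquad p_2=\frac{1+u}{2\sqrt u},\qquad \mu=\frac\Gamma\omega\,\frac{2u}{1+u}\sqrt{\frac{3+u}{1-u}}.
$$

Minimizing over $\lambda$ makes this point a saddle, $t+\kappa'(p)=0$. Therefore

$$
t=\frac{\Gamma}{\omega^2}h_1(u),\qquad \Phi=\frac\Gamma\omega h_2(u),\qquad \frac{2\lambda t}{\Phi}=\frac2{3+u}, \tag{17}
$$

which gives Eq. (5). The limits $u\to1$ and $u\to0$ give the $t^{1/2}$ and $t^{2/3}$ laws of Ref. [7].

To prove Theorem 1, fix $t_*<\min(t_E,t_B)$. On each ray, take the minimizing $\lambda$ at $t_*$ and build $W$ from $P_\alpha$ and $\mu(\lambda)$. Set $a=1$ for $E$ and $a=\epsilon N$ for $B$. Then $ae^{\mu+2\lambda t_*}\le N^{1-2\delta}$ for some $\delta>0$. Since $N_\alpha\le e^\mu\sum_{\rm rays}W$, the upper bounds in Eq. (4) follow from

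$$
\|W(t)\|_m\lesssim ae^{2\lambda t}\qquad(t\le t_*,\ m\text{ odd}). \tag{18}
$$

This holds at $t=0$. If it holds on all rays up to some time, Eq. (16) and Markov's inequality make $\bar W\le N^{1-\delta}$ overwhelming for a further time $\Delta$. Because $\Gamma/\mu=O(\Lambda)$, $\Delta$ is independent of $N$, of $m$ and of the starting time. Finitely many steps reach $t_*$. It thus suffices to prove Eq. (18) on an initial interval where $\bar W\le N^{1-\delta}$ is overwhelming. Let $Z$ be the supremum there of $\|W\|_m/(ae^{2\lambda t})$.

The next step bounds the nonlinear terms. Split $U=\sigma^++\sigma^-+\bar PU\bar P$, with $\sigma^+=U|0\rangle\langle0|$ and $\sigma^-=|0\rangle\langle0|U$. The operator $Y(f)=\sum_{j,\pm}f_j^\pm\sigma_j^\pm$ is $\mathcal O(\|f\|W^{1/2})$, and

$$
\mathcal LY(f)=Y(\mathcal Af)+\mathcal O\Big(\|f\|\sqrt{W\bar W/N}\Big),\qquad
(\mathcal Af)_k^\pm=\pm i\omega f_k^\pm+\gamma\sum_{j>k}(f_j^+-\beta f_j^-). \tag{19}
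$$

Indeed, $i[H,\sigma^\pm]=\pm i\omega\sigma^\pm$, while $[U^\dagger,\sigma^+]-1$ and $[U^\dagger,\sigma^-]+\beta$ are $\bar P$-active. Four kinds of remainder occur.

1. The two $\bar P$-active operators just named multiply upstream $P$-active kicks. Equation (13) applies.
2. The commutators $[\sigma^\pm,U]$, and those of $\sigma^\pm$ with kicks of the other mode, are $P$-active and multiply $\bar P$-active kicks. Equation (13) applies again.
3. The $P$-active operator $\bar P_kU_k\bar P_k$ has a coefficient of at most $\gamma\sqrt{2nw_k}\,\|f\|$. Equation (11) applies.
4. The terms with $k=j$ are $\mathcal O(\|f\|/\sqrt N)$.

To follow the field at atom $l$, solve $\dot f=\mathcal Af$ with $f_k^\pm(0)=\sqrt{w_l/n}$ for $k<l$ and zero otherwise. Laplace transformation gives, for $k<l$,

$$
f_k^\pm(t)=\sqrt{\frac{w_l}{n}}\oint\frac{dp}{2\pi i}\,\frac{e^{pt}\,(1+\kappa/n)^{l-1-k}}{p\mp i\omega}. \tag{20}
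$$

Take the contour along $\operatorname{Re}p=\lambda$ and close it on the left by an arc of radius $O(\Lambda)$ on which $|\kappa|\le\mu/4$. Then $|f_k^\pm|\lesssim e^{\lambda t}\sqrt{w_k/n}$, so $\|f(t)\|\lesssim e^{\lambda t}$.

For $0\le t'\le t$ put $X(t')=e^{i\vartheta}Y(f(t-t'))+{\rm h.c.}$ On its own ray, Eq. (10) gives

$$
\sqrt\gamma\,[J^\dagger,X]=\xi+\mathcal O\Big(\|f\|\sqrt{\bar W/N}\Big),\qquad \xi=e^{i\vartheta}\sqrt\gamma\sum_j(f_j^+-\beta f_j^-).
$$

On other rays only the error term is present. Equations (14) and (19) now yield, for every integer $q\ge1$,

$$
\Big|\frac{d\langle X^q\rangle}{dt'}-\binom q2|\xi|^2\langle X^{q-2}\rangle\Big|\lesssim N^{-\delta/2}e^{q\lambda(t-t')}\langle W^{q/2}\rangle. \tag{21}
$$

The event $\bar W>N^{1-\delta}$ is negligible here because $1\le W\le N+1$. Also, $|\xi|\lesssim e^{\lambda t}$, and initially $\langle X^{2m}\rangle\lesssim(ae^{2\lambda t})^m$. Integrating with Hölder's inequality, the quadratures $X_l=X(t)$ obey

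$$
\langle X_l^{2m}\rangle\lesssim(ae^{2\lambda t})^m\big(1+N^{-\delta/2}Z^m\big). \tag{22}
$$

These fields in turn control $W$. By Eq. (11), $\sqrt{w_l/n}\sum_{k<l}U_k=Y(f(0))+\mathcal O(\sqrt{W\bar W/N})$. Inserting this in $\mathcal K$, with $\chi=W^{(m-1)/2}\psi$, gives

$$
\frac{d\langle W^m\rangle}{dt}\lesssim\langle W^m\rangle^{1/2}\max_{l,\vartheta}\|X_l\chi\|+N^{-\delta/2}\langle W^m\rangle+\langle W^{m-1}\rangle.
$$

Both $X_l$ and $[X_l,W]$ are $\mathcal O(W^{1/2})$. Reordering factors in a product of total order $W^m$ therefore costs at most $d=\Lambda^{O(1)}\langle W^{m-1}\rangle$. The numbers $\mathcal M_i=\langle X_l^iW^{m-i}X_l^i\rangle$ thus satisfy

$$
\|X_l\chi\|^2\le\mathcal M_1+d,\qquad \mathcal M_i\le\sqrt{\mathcal M_{i-1}\mathcal M_{i+1}}+d.
$$

For $L>1$, the second differences of $L^i\mathcal M_i$ are then at least $-2L^md$. This implies $\mathcal M_1\le\mathcal M_0/L+L^{m-1}(\mathcal M_m+md)$. Taking for $L$ a large power of $\Lambda$ and using Young's inequality,

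$$
\frac{d\langle W^m\rangle}{dt}\le\langle W^m\rangle+\Lambda^{O(1)}\Big(1+\max_{l,\vartheta}\langle X_l^{2m}\rangle\Big). \tag{23}
$$

Equations (22) and (23) give $Z^m\lesssim1+N^{-\delta/2}Z^m$. Hence $Z\lesssim1$, which proves Eq. (18).

For the lower bounds, take $t=t_*$ and $l=n$. By Eq. (21), $X_n$ has the moments of $X(0)$ plus an independent Gaussian of variance $\int|\xi|^2dt'$. In units of $\sqrt a\,e^{\lambda t}$, the errors are $\lesssim N^{-\delta/2}$. Summing Eq. (20) over $k$ gives, up to errors smaller by a power of $N$,

$$
|\xi|=\frac{e^{-\mu/2}}{\sqrt\Gamma}\Big|\oint\frac{dp}{2\pi i}\,e^{p(t-t')+\kappa}\Big|,
$$

and, on a Bragg ray,

$$
\max_\vartheta\langle X(0)\rangle=\frac{2\sqrt{\epsilon n}\,e^{-\mu/2}}{\Gamma}\Big|\oint\frac{dp}{2\pi i}\Big(\frac p{i\omega}\Big)^{\beta}e^{pt+\kappa}\Big|.
$$

The contour passes through the saddle, which is the unique nondegenerate maximum of $|e^{pt+\kappa}|$ on it. By Laplace's method, both integrals are $\gtrsim e^{\Phi/2}$, the first uniformly for $t'\le1/\Lambda$.

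For $E$, $X(0)$ is a sum of independent centered terms of size $\lesssim e^{\lambda t}/\sqrt N$. By the method of moments, $X_n$ is asymptotically Gaussian with variance $\gtrsim e^{2\lambda t}$. For $B$, the mean is $\gtrsim\sqrt a\,e^{\lambda t}$ and the standard deviation is smaller by a power of $N$. In both cases, for any $\eta>0$, the projector $\Pi_1$ on $X_n^2\ge N^{-\eta}ae^{2\lambda t}$ has expectation tending to one.

Let $\Pi_2$ project on $1+N_\alpha\le N^{-2\eta}ae^\Phi$. Equation (10) with unit weights gives $X_n=\mathcal O(e^{-\mu/2}\sqrt{1+N_\alpha})$, so $\|\Pi_1\Pi_2\|\lesssim N^{-\eta/2}$. Therefore $\langle\Pi_2\rangle\to0$, and Theorem 1 is proved. ∎

***Suppression by depletion.***—In the first-order model, $H$ is removed by a rotating frame. Each slice is compared with the Burnham–Chiao solution [14],

$$
\Theta''+\Theta'/z=\sin\Theta,\qquad \Theta(0)=\Theta_0=2\arcsin\sqrt\epsilon,\qquad \Theta'(0)=0. \tag{24}
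$$

At $z=2\sqrt{\Gamma_Bxt}$ it obeys $\partial_t\Theta=\Gamma_B\int_0^x\sin\Theta\,dx'$. The energy $\mathcal E=\Theta'^2/4+\cos^2(\Theta/2)$ satisfies

$$
\mathcal E'=-\Theta'^2/2z,\qquad (z^2\mathcal E)'=2z\cos^2(\Theta/2).
$$

Thus $0<\Theta<2\pi$, and the slice average of $\cos^2(\Theta/2)$ is exactly $\mathcal E(2\sqrt{\Gamma_Bt})$.

This average tends to $\nu(t)$, by a classical averaging argument. Comparison with the linear equation gives $\Theta\le\Theta_0I_0(z)\le\Theta_0e^z$, and also $\Theta\ge\Theta_0I_0\big(z\sqrt{\sin\eta/\eta}\big)$ until $\Theta$ reaches a small value $\eta$. The first swing therefore occurs at $z=z_B+o(\Lambda)$, where $z_B=s\Lambda/2$.

While $\mathcal E\ge1/2$ and $z=O(\Lambda)$, each swing lowers $\mathcal E$ by at least a constant times $1/\Lambda$. Each swing after the first lasts $O(\ln[2/(1-\mathcal E)])$. Summing over swings, $\mathcal E$ reaches $1-\eta$ within a further interval $O(\Lambda\eta\ln(1/\eta))$.

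From there the pendulum frequency is bounded below. The one-frequency averaging theorem [15] then says that the slow variables follow their averaged equations within $O(1/\Lambda)$ over intervals of length $O(\Lambda)$. The action is $\mathcal J=16[\mathsf E(\mathcal E)-(1-\mathcal E)\mathsf K(\mathcal E)]$, and its averaged equation is $\mathcal J'=-\mathcal J/z$. Letting $\eta\to0$ gives $z\mathcal J=16z_B$, which is Eq. (6).

It remains to bound the quantum deviation from this solution. Let $C_j$ and $S_j$ be the cosine and sine of $\Theta_j/2$ at atom $j$, and put

$$
|\varphi\rangle=C|0\rangle+S|B\rangle,\qquad |\varphi^\perp\rangle=C|B\rangle-S|0\rangle,\qquad b=|\varphi\rangle\langle\varphi^\perp|,\qquad Q=b^\dagger b.
$$

Direct calculation gives

$$
U_B=SC+(C^2b^\dagger-S^2b-2SC\,Q)-SC\,P_E,
$$

$$
[U_B^\dagger,Q]=C^2b+S^2b^\dagger,\qquad [U_E^\dagger,Q]=S|\varphi^\perp\rangle\langle E|,\qquad \dot Q=\tfrac12\dot\Theta\,[U_B-U_B^\dagger,Q].
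$$

Apply $\partial_t+\mathcal L$ to the counter $\tilde W=1+\sum_jw_jQ_j$ of one slice.

- The scalar $SC$ cancels $\partial_t\tilde W$ up to a Riemann-sum error $\mathcal O(1)$. The terms with $k=j$ are also $\mathcal O(1)$.
- The bracket is $Q$-active. It gives a term $\mathcal K$ with $c(t)=1+\max_j|\sin\Theta_j|$.
- The term $SC\,P_E$ and the end-fire ray each contribute $\mathcal O\big(S_*N^{-1/2}\tilde W^{1/2}(1+N_E)\big)$, where $S_*=\max_j\sqrt{w_j}\,S_j$.

For the last item, first bound the inner sums by Eq. (10): $\sum_{j>k}w_j[U_{Bj}^\dagger,Q_j]=\mathcal O(\sqrt{nw_k\tilde W})$ and $\sum_{k<j}U_{Ek}=\mathcal O(\sqrt{N(1+N_E)})$. Then apply Eq. (11) to the outer sums.

The derivation of Eq. (16), with Hölder's inequality for the added term, gives for $v=\|\tilde W\|_m^{1/2}$

$$
\dot v\le\frac{2c(t)\Gamma_B}{\mu}\,v+\Lambda^{O(1)}\Big(1+\frac{S_*}{\sqrt N}\,\|1+N_E\|_{2m}\Big),\qquad v(0)=1.
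$$

The bound $\Theta\le\Theta_0e^z$ implies $S_*\lesssim\sqrt\epsilon\,e^{2\Gamma_Bt/\mu}$. It also implies $c\to1$ before $t_B$, while $c\le2$ always. On the end-fire ray, Eq. (16) with $c=1$ gives $\|1+N_E\|_{2m}\lesssim N^{\sqrt{t/t_E}}$ throughout $[0,t]$. Integrating, using $\sum_jQ_j\le e^\mu\tilde W$ and optimizing $\mu$, one finds for $t\ge t_B$

$$
\Big\|\sum_jQ_j\Big\|_m\le N^{s\sqrt{2t/t_B-1}+o(1)}\Big(1+N^{2\sqrt{t/t_E}-1-s}\Big). \tag{25}
$$

The same bound holds at all times before $t$. By Eq. (7), it is below $N$ by a fixed power when $t<t_1$.

Now $P_B-S^2+S^2P_E$ is $Q$-active. By Eqs. (10) and (25), the Bragg population of each slice is overwhelmingly within $o(n)$ of $\sum_jS_j^2=n[1-\nu(t)+o(1)]$. This proves (a).

If $n_b$ is the Bragg population of a slice and $h$ is nondecreasing, then $\mathcal Lh(n_b)=\gamma J^\dagger[h(n_b)-h(n_b-1)]J\ge0$. Lower bounds on $n_b$ therefore persist forever, which proves (b).

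For (c), repeat Eq. (15) on the end-fire ray while keeping the projector $P^0=|0\rangle\langle0|$. Since $|\langle U_j^\dagger U_k\rangle|\le\|P_j^0P_k\psi\|\,\|P_k^0P_j\psi\|$,

$$
\mathcal K\le\gamma\sum_kw_kP_k\sum_{j\ne k}e^{-\mu|x_j-x_k|/2}P_j^0.
$$

The exponential is constant across a slice up to a factor $1+o(1)$, because $M\gg\mu$. By the slice bounds just proved, the inner sum is overwhelmingly at most $(4N/\mu)[\nu(\min(t,t_1))+\eta]$ for any $\eta>0$. It commutes with $W$, so Eq. (16) holds with $c=\nu(\min(t,t_1))+2\eta$. Integrating, optimizing $\mu$ and letting $\eta\to0$ gives Eq. (8). ∎

***Dependence on the pump intensity.***—In the first-order model, $I$ only rescales time, so the threshold is independent of it. In the full model, Eqs. (3) and (17) give

$$
\frac{\partial\ln\Phi}{\partial\ln t}=\frac2{3+u},\qquad \frac{\partial\ln\Phi}{\partial\ln\Gamma}=\frac{1+u}{3+u},\qquad \frac{\partial\ln\Phi}{\partial\ln\omega}=\frac{1-u}{3+u}.
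$$

Holding $\Phi_E(t_E)=\Lambda$ fixed gives $d\ln t_E/d\ln I=-(1+u_E)/2$, and hence

$$
\frac{d\ln s_c}{d\ln I}=\frac{u_B-u_E}{3+u_B}. \tag{26}
$$

By Eq. (5), this has the sign of $r^2-g$ at every intensity. Moreover, $h_2\simeq4h_1^{1/2}$ as $u\to1$ and $h_2\propto h_1^{2/3}$ as $u\to0$. So $s_c$ runs monotonically from $g^{1/2}$ at weak pumping to $(gr)^{1/3}$ at strong pumping. It is constant when $g=r^2$.

The slope is also uniformly small. One has

$$
\frac{d\ln(3+u)}{d\ln h_1}=\frac{2u(1-u^2)}{(3+u)(3-2u+3u^2)}<\frac1{12},
$$

because the denominator minus twelve times the numerator equals $(u-\tfrac12)^2(27u+34)+\tfrac u4+\tfrac12$. For $g<r^2$, Eqs. (5) and (26) then give

$$
0<\frac{d\ln s_c}{d\ln I}<1-(g/r^2)^{1/12}. \tag{27}
$$

The proof of Theorem 1 is unchanged if the second end-fire mode is added to the full model. That mode has gain $\Gamma_E$ and a smaller recoil frequency, hence a smaller $\Phi$, and it does not move the threshold. This agrees with the asymmetry studied by Lu *et al.* [9].

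For the experiment of Ref. [3], $g\approx0.22$ and $r=\cos^224^\circ/\cos^212^\circ\approx0.87$. The exponent $s_c$ then stays between about $0.47$ and $0.58$ at all intensities, and the bound (27) is below $0.1$. With the reported $N=2.5\times10^5$ and estimated gain $3.0\ {\rm s}^{-1}$ at $95\ {\rm mW/cm^2}$, Eq. (5) gives $s_c\approx0.52$, $0.54$ and $0.55$ at $60$, $95$ and $160\ {\rm mW/cm^2}$. At leading order, the threshold depth falls by about 20% over this range.

A weak dependence, with low intensity favoring SR0, is what Ref. [3] observed. The lossless model used there keeps the backward order for SRB only. In the same approximation it gives $s_c=g\big[2/\big(1+\sqrt{1+\Gamma_B^2/\omega_B^2}\big)\big]^{1/2}$, which moves in the opposite direction and tends to zero.

The comparison has limits. The theorems fix powers of $N$, and the omitted factors need not be close to one at the experimental atom number. The leading estimate of the threshold depth, $16N^{-s_c/2}E_r\approx0.55E_r$, is well below the $4.5E_r$ at which SR0 disappeared. It marks which mode saturates first and does not predict that depth, which was measured at a fixed pulse length with substantial losses. Suppression after saturation is proved only for the first-order model, and Eq. (8) is an upper bound that allows a later, weaker end-fire burst.

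In conclusion, the seed needed for a Bragg mode to overtake an end-fire mode has been derived from a many-body quantum model with propagation, recoil and all scattering orders. Its exponent is given by Eq. (5) and varies little with pump intensity, without any fitted loss rate. For first-order scattering, propagation changes the sharp suppression threshold from $N^{-g}$ to $N^{-\sqrt g}$, and a seeded mode that saturates second still keeps a finite fraction of the atoms.

---

[1] S. Inouye *et al.*, Science **285**, 571 (1999).

[2] S. Inouye *et al.*, Nature **402**, 641 (1999); M. Kozuma *et al.*, Science **286**, 2309 (1999).

[3] T. Vogt, B. Lu, X. Liu, X. Xu, X. Zhou, and X. Chen, arXiv:1103.4908.

[4] M. G. Moore and P. Meystre, Phys. Rev. Lett. **83**, 5202 (1999); T. C. Doan, Y. Huang, S. F. Wolf, and M. G. Moore, arXiv:1112.3325.

[5] W.-K. Mok, S. J. Masson, D. M. Stamper-Kurn, T. Zelevinsky, and A. Asenjo-Garcia, arXiv:2407.04129.

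[6] R. Holzinger, N. S. Bassler, J. Lyne, S. F. Yelin, and C. Genes, arXiv:2511.02390.

[7] O. Zobay and G. M. Nikolopoulos, Phys. Rev. A **73**, 013620 (2006).

[8] L. F. Buchmann, G. M. Nikolopoulos, O. Zobay, and P. Lambropoulos, Phys. Rev. A **82**, 023608 (2010).

[9] B. Lu *et al.*, arXiv:1103.0599; X. Liu *et al.*, arXiv:1104.3032.

[10] M. Eltohfa and F. Robicheaux, arXiv:2603.04660; W.-L. Chen, Z.-Y. Liu, J.-S. Shiu, and Y.-F. Chen, arXiv:2611.22448.

[11] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).

[12] Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. **48**, 861 (1995); E. Grenier, *ibid.* **53**, 1067 (2000).

[13] C. W. Gardiner, Phys. Rev. Lett. **70**, 2269 (1993); H. J. Carmichael, *ibid.* **70**, 2273 (1993).

[14] D. C. Burnham and R. Y. Chiao, Phys. Rev. **188**, 667 (1969). For the classical nonlinear theory, see also I. Gabitov, V. E. Zakharov, and A. V. Mikhailov, Sov. Phys. JETP **59**, 703 (1984).

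[15] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed. (Springer, 1989), Sec. 52.
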